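# Uniform convergence estimates in the energy space for the two-fluid Navier–Stokes–Maxwell system under the relaxation scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in two space dimensions and for arbitrary data of finite energy, the two-fluid incompressible Navier–Stokes–Maxwell system converges strongly, as the friction between the species becomes large, to the one-fluid system with solenoidal Ohm's law. The error is of order $\varepsilon^\alpha$ for data in $H^\alpha$, $0<\alpha\le1$, and this order is optimal. The velocity and the magnetic field converge uniformly with respect to the speed of light. In particular, the limits of large friction and of large speed of light commute, and they lead to magnetohydrodynamics with no relation between the two parameters. In the proof, the electric field in a moving frame controls the velocity along light rays, and Green function estimates with the Duhamel formula turn this control into a stability bound that depends on the data only through their energy.

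## 1. Introduction

Two viscous fluids of equal mass and opposite charge, coupled by friction and by an electromagnetic field, are described by

$$
\begin{cases}
\partial_tv^\pm+v^\pm\cdot\nabla v^\pm-\Delta v^\pm+\nabla p^\pm=\pm\dfrac{cE+v^\pm\times B}{\varepsilon}\mp\dfrac{v^+-v^-}{2\sigma\varepsilon^2},\\[4pt]
c^{-1}\partial_tE-\operatorname{curl}B=-\dfrac{v^+-v^-}{2\varepsilon},\qquad c^{-1}\partial_tB+\operatorname{curl}E=0 .
\end{cases}\tag{1.1}
$$

The fields $v^\pm,E,B$ are divergence free, depend on $(t,x)\in\mathbb R^+\times\mathbb R^2$ and take values in $\mathbb R^3$, with $\nabla=(\partial_1,\partial_2,0)$. The conductivity $\sigma>0$ is fixed, $c\ge1$ is the speed of light, and $0<\varepsilon\le1$. Setting $v^\pm=u\pm\varepsilon j$ gives the relaxation system

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\varepsilon^2j\cdot\nabla j-\Delta u+\nabla p=j\times B,\\
\varepsilon^2(\partial_tj+u\cdot\nabla j+j\cdot\nabla u-\Delta j)+\nabla q=cE+u\times B-j/\sigma,\\
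\partial_tE=c(\operatorname{curl}B-j),\qquad \partial_tB=-c\operatorname{curl}E .
\end{cases}\tag{1.2}
$$

Let $\mathbb P$ be the Leray projector. For $\varepsilon=0$ we obtain the Navier–Stokes–Maxwell system with solenoidal Ohm's law,

$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=j\times B,\qquad j=\sigma\big(cE+\mathbb P(u\times B)\big),\\
\partial_tE=c(\operatorname{curl}B-j),\qquad \partial_tB=-c\operatorname{curl}E ,
\end{cases}\tag{1.3}
$$

which also arises from kinetic theory [4]. Letting $c\to\infty$ formally gives the MHD system

$$
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\operatorname{curl}B\times B,\qquad \partial_tB-\sigma^{-1}\Delta B=\operatorname{curl}(u\times B).\tag{1.4}
$$

System (1.1) is globally well posed in the energy space [9]. Arsénio, Ibrahim and Masmoudi [3] proved its weak convergence to (1.4) when first $c\to\infty$ and then $\varepsilon\to0$, and also under conditions relating $\varepsilon$ to $c$. The limit $\varepsilon\to0$ at fixed $c$ was justified for classical solutions in [10]. Kang, Lee and Nguyen [11, Section 1.1] record two open questions: the convergence of (1.1) to (1.3) for $L^2$ data, and the limit in the order $\varepsilon\to0$, $c\to\infty$. We answer both in two dimensions. The three-dimensional case is not treated.

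The obstacle is the Lorentz force. The energy gives no compactness for $B$, and for prescribed velocities in $L^2_tH^1_x$ this force is not weakly stable [16]. For the same reason, the one-fluid theory long required fields more regular than $L^2$ [13, 8, 2, 11]. The closest result to ours is due to Miao and Zheng [14]. They prove well-posedness and Lipschitz stability in the energy space for the one-fluid system with the *algebraic* law $j=E+u\times B$. The law in (1.3) differs from it by a gradient that the energy does not bound in $L^2$.

Write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm, $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_{p,q}$ for the norm of $L^p(0,T;L^q)$. Define

$$U=(u,\varepsilon j,E,B),\qquad \mathcal D[U]=\|\nabla u\|^2+\varepsilon^2\|\nabla j\|^2+\sigma^{-1}\|j\|^2 .$$

For $\varepsilon\ge0$, an *energy solution* is a distributional solution of (1.2), with $u,j,E,B$ divergence free and $U$ weakly continuous in $L^2$, such that

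$$\|U(t)\|^2+2\int_0^t\mathcal D[U]\le\|U(0)\|^2\qquad\text{for all }t\ge0.\tag{1.5}$$

For $\varepsilon>0$ equality holds, because $v^\pm\in L^2_tH^1_x$ and $\partial_tv^\pm\in L^2_tH^{-1}_x$ locally in time. All data below are divergence free, with $L^2$ norm at most $M$. We start with the limit system.

**Theorem 1.1.** *For all $(u_0,E_0,B_0)\in L^2$, system (1.3) has exactly one energy solution. It belongs to $C([0,\infty);L^2)$ and satisfies (1.5) with equality. For $c\le c_0$, any two solutions satisfy*

$$\|U-U'\|_{\infty,2}+\|\nabla(u-u')\|_{2,2}+\|j-j'\|_{2,2}\le C(M,T,c_0,\sigma)\,\|U(0)-U'(0)\| .$$

Now let $U_0=(u_0,m_0,E_0,B_0)\in L^2$, where $m_0=(v_0^+-v_0^-)/2$ need not be small. Let $U^{\varepsilon,c}$ be the solution of (1.2) with datum $U_0$, and let $U^{0,c}$ be the solution of (1.3) with datum $(u_0,E_0,B_0)$. Our main result is the following.

**Theorem 1.2.** *Set $\eta(\varepsilon)=\varepsilon+\|\min\{1,\varepsilon|D|\}U_0\|$ and $m^\varepsilon(t)=e^{-t/(\sigma\varepsilon^2)}m_0$. For $c\le c_0$,*

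$$
\begin{aligned}
&\|U^{\varepsilon,c}-U^{0,c}-(0,m^\varepsilon,0,0)\|_{\infty,2}+\|\nabla(u^{\varepsilon,c}-u^{0,c})\|_{2,2}\\
&\qquad+\|j^{\varepsilon,c}-j^{0,c}-\varepsilon^{-1}m^\varepsilon\|_{2,2}\le C(M,T,c_0,\sigma)\,\eta(\varepsilon).
\end{aligned}\tag{1.6}
$$

*Thus the error tends to zero for every $U_0\in L^2$. It is $O(\varepsilon^\alpha)$ on bounded subsets of $H^\alpha$, $0<\alpha\le1$, and this order cannot be improved.*

**Theorem 1.3.** *Let $(u^\infty,B^\infty)$ solve (1.4) with datum $(u_0,B_0)$. If $\varepsilon\ge0$ tends to $0$ and $c\to\infty$, in any manner, then*

$$\sup_{t\ge0}\|(u^{\varepsilon,c}-u^\infty,\,B^{\varepsilon,c}-B^\infty)(t)\|+\|\nabla(u^{\varepsilon,c}-u^\infty)\|_{L^2(\mathbb R^+\times\mathbb R^2)}\longrightarrow0 .$$

*Moreover, for every $T$,*

$$\lim_{\varepsilon\to0}\ \sup_{c\ge1}\ \|(u^{\varepsilon,c}-u^{0,c},\,B^{\varepsilon,c}-B^{0,c})\|_{\infty,2}=0 .$$

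The treatment of the initial layer in Lemma 4.2 draws on R. Bianchini's work [5] on the diffusive Jin–Xin model, which builds on [6]. There one isolates a dissipative variable with better bounds than the conservative one, estimates the Green function uniformly in the singular parameter, and concludes by the Duhamel formula. Our proof resembles this scheme, with the following differences.

- The data are large, so the gain for the dissipative variable cannot come from linear decay. We obtain it at the endpoint of the subcharacteristic condition, as a flux bound in the spirit of [1].
- We compare $u$ with the velocity of a light ray in a localized energy identity. This device is the main idea of [14]. Here it has to be reconciled with a nonlocal Ohm's law, which is done in Lemma 3.1.
- The stability estimate compares solutions of two different systems, across an initial layer. It loses no derivatives, which gives the optimal rate.
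- Theorem 1.3 needs a Green function estimate that is uniform in two singular parameters.

## 2. General setting

We write $\mathbb Q=I-\mathbb P=\nabla\Delta^{-1}\operatorname{div}$, and $f^h$ for the horizontal part of a vector $f$. "Smooth" means $C^\infty$ in time with values in $\bigcap_nH^n$. Unless otherwise stated, the constants in $\lesssim$ depend only on $M,T,\sigma$.

The scaling $U\mapsto c^{-1}U(t/c^2,x/c)$, $j\mapsto c^{-2}j(t/c^2,x/c)$ preserves the energy and changes $(\varepsilon,c,T)$ into $(c\varepsilon,1,c^2T)$. If $c\varepsilon>1$ and $c\le c_0$, then (1.6) follows from (1.5). It therefore suffices to prove Theorems 1.1 and 1.2 for $c=1$.

### 2.1. The conservative-dissipative form

For a constant velocity $a$, the Maxwell–Ohm equations form a Jin–Xin system for $(B,cE)$, with singular parameter $1/c$ and equilibrium $cE=-\mathbb P(a\times B)$. Taking $c=1$, we introduce an analogue of the dissipative variable of [5],

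$$E_a=E+a\times B .$$

The associated quadratic form is

$$|E|^2+|B|^2-2a\cdot(E\times B)=|E_a|^2+(1-|a|^2)|B|^2+(a\cdot B)^2.\tag{2.1}$$

For $|a|=1$ this form degenerates, but it still controls $E_a$. It is then twice the energy flux through the planes $a\cdot x-t=\text{const}$.

### 2.2. The relative energy

Let $U$ be an energy solution. Let $\bar u,\bar j,\bar E,\bar B$ be smooth and divergence free, with $\partial_t\bar B=-c\operatorname{curl}\bar E$. Denote by $r_1,r_2,r_3$ the residuals (left side minus right side) of these fields in the first three equations of (1.2), modulo gradients. Put $\delta U=U-\bar U$ and $\delta j=j-\bar j$.

**Lemma 2.1.** *With an absolute constant $C$,*

$$
\begin{aligned}
\|\delta U(t)\|^2+\int_0^t\mathcal D[\delta U]\le{}&\|\delta U(0)\|^2+C\int_0^t\big(\|\nabla\bar u\|^2+\varepsilon^2\|\nabla\bar j\|^2\big)\|\delta U\|^2\\
&+2\int_0^t\big[(\delta j,\bar u\times\delta B)+(\delta u,\bar j\times\delta B)\big]\\
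&-2\int_0^t\big[(r_1,\delta u)+(r_2,\delta j)+(r_3,\delta E)\big].
\end{aligned}\tag{2.2}
$$

*Proof.* Add (1.5) to the energy identity of $\bar U$, and subtract twice the equation for $(U,\bar U)$. Up to the factor $2$, the magnetic terms give

$$-(\bar u,j\times B)-(j,\bar u\times\bar B)-(\bar j,u\times B)-(u,\bar j\times\bar B)=(\delta j,\bar u\times\delta B)+(\delta u,\bar j\times\delta B).$$

The convective terms give $-\frac12\sum_\pm(\delta v^\pm\cdot\nabla\bar v^\pm,\delta v^\pm)$. We estimate them by Ladyzhenskaya's inequality $\|f\|_4^2\lesssim\|f\|\|\nabla f\|$, using half of the dissipation. ∎

We shall also use the following variant of a known heat estimate (compare [2]).

**Lemma 2.2.** *If $\partial_tv-\Delta v=\mathbb P(f_1+f_2+\operatorname{div}f_3)$, then*

$$\big\|e^{t\Delta}v(t)\big\|_{2,\infty}\lesssim\|v(0)\|+\|f_1\|_{2,1}+\|f_2\|_{1,2}+\|f_3\|_{2,2}.$$

*Proof.* Let $\Delta_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood–Paley blocks. Bernstein's inequality gives $\|e^{t\Delta}f\|_\infty\lesssim\sum_\lambda\lambda e^{-\lambda^2t/C}\|\Delta_\lambda f\|$. By Schur's test,

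$$\int_0^\infty\|e^{t\Delta}f\|_\infty^2\,dt\lesssim\|f\|^2.\tag{2.3}$$

In the Duhamel formula for $e^{t\Delta}v(t)$, this bounds the contribution of $v(0)$ and, by Minkowski's inequality, that of $f_2$. The remaining terms are at most $Ct^{-1}\int_0^t(\|f_1\|_1+\|f_3\|)$ in $L^\infty$, and Hardy's inequality applies. ∎

## 3. The limit system along light rays

In this section and in Section 4.1, $c=1$ and $(u,E,B)$ is a smooth solution of (1.3) on $[0,T]$, with datum of norm at most $M$. The function $g=1+\|\nabla u\|^2+\|j\|^2$ satisfies $\int_0^Tg\lesssim1$. Lemma 2.2 with $f_1=j\times B-u\cdot\nabla u$ gives

$$\int_0^T\|e^{t\Delta}u(t)\|_\infty^2\,dt\lesssim1.\tag{3.1}$$

Let $G_\tau$ be the heat kernel. Set $u_\tau=G_\tau*u$ and $\varphi_s=\int_0^sG_\tau\,d\tau$. The weight $\varphi_s$ is radial and decreasing, and

$$|\nabla\varphi_s(y)|=\frac{e^{-|y|^2/4s}}{2\pi|y|},\qquad \hat\varphi_s(\xi)=\frac{1-e^{-s|\xi|^2}}{|\xi|^2},\qquad 1+\varphi_s(y)\simeq\log\Big(e+\frac s{|y|^2}\Big).$$

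Fix $(t,x)$ and $0<s\le T$, and set

$$A=1+|u_s(x)|+\|\nabla u\| .$$

In the pointwise computations we translate $x$ to the origin. We write $K(y)=y/(2\pi|y|^2)$, so that $\mathbb Qf=K*\operatorname{div}f$.

**Oscillation of the velocity.** Define

$$\beta_\tau=\sum_\lambda\min\{\lambda\sqrt\tau,(\lambda\sqrt\tau)^{-1/2}\}\,\|\nabla\Delta_\lambda u\| .$$

For $\lambda\sqrt\tau\le1$ use $\|\nabla\Delta_\lambda u\|_\infty\lesssim\lambda\|\nabla\Delta_\lambda u\|$. Otherwise use $\|\Delta_\lambda u\|_4\lesssim\lambda^{-1/2}\|\nabla\Delta_\lambda u\|$. Summing over $\lambda$, we get

$$\Big(\frac1\tau\int e^{-|y|^2/8\tau}|u(y)-u_\tau(0)|^4dy\Big)^{1/4}+\tau|\partial_\tau u_\tau(0)|\lesssim\beta_\tau .\tag{3.2}$$

By the Cauchy–Schwarz inequality and Schur's test,

$$\sup_\tau\beta_\tau^2+\int_0^\infty\beta_\tau^2\,\frac{d\tau}\tau\lesssim\|\nabla u\|^2.\tag{3.3}$$

Integrating $\partial_\tau u_\tau$ between $\tau$ and $s$ then gives

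$$|u_\tau(0)|+\beta_\tau\lesssim A\,(1+|\log(\tau/s)|)^{1/2}.\tag{3.4}$$

**The pressure in Ohm's law.** The next lemma bounds the nonlocal part of the current by the weighted Joule dissipation.

**Lemma 3.1.** *We have*

$$\Big|\int\varphi_s\,j\cdot\mathbb Q(u\times B)\,dy\Big|\lesssim A\Big(\int(1+\varphi_s)|j|^2\Big)^{1/2}.$$

*Proof.* The integral equals $\int(u\times B)\cdot R$, where $R=\mathbb Q(\varphi_sj)=K*(j\cdot\nabla\varphi_s)$. Since $\operatorname{div}j=0$ and $\varphi_s$ is radial, $j\cdot\nabla\varphi_s$ has zero mean on every centered disc. On $\{|z|<|y|/2\}$ we may therefore replace $K(y-z)$ by $K(y-z)-K(y)=O(|z|/|y|^2)$. This gives

$$|R(y)|\lesssim\int\frac{\tilde j(z)}{|y-z|\,(|y|+|z|)}\,dz,\qquad \tilde j(z)=e^{-|z|^2/4s}|j(z)| .$$

For $k\in\mathbb Z$ let $\rho_k=2^{-k}\sqrt s$ and $\Omega_k=\{\rho_k\le|y|<2\rho_k\}$. By (3.2) and (3.4) with $\tau=\rho_l^2$,

$$\|u\times B\|_{L^{4/3}(\Omega_l)}\lesssim A\,\rho_l^{1/2}(1+|l|)^{1/2}\|B\|_{L^2(\Omega_l)} .$$

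Let $y\in\Omega_l$ and $z\in\Omega_k$. If $|k-l|\ge2$, the kernel is $O(\max\{\rho_k,\rho_l\}^{-2})$ and we use Hölder's inequality. If $|k-l|\le1$, we use Young's inequality, since $|y|^{-1}$ has norm $O(\rho_l^{1/2})$ in $L^{4/3}(\{|y|\le6\rho_l\})$. Altogether,

$$
\begin{aligned}
\int|u\times B||R|&\lesssim A\sum_{k,l}2^{-|k-l|}(1+|l|)^{1/2}\|B\|_{L^2(\Omega_l)}\|\tilde j\|_{L^2(\Omega_k)}\\
&\lesssim A\|B\|\Big(\sum_k(1+|k|)\|\tilde j\|^2_{L^2(\Omega_k)}\Big)^{1/2}.
\end{aligned}
$$

Finally, $(1+|k|)e^{-|z|^2/2s}\lesssim1+\varphi_s(z)$ on $\Omega_k$. ∎

**The pressure of the fluid.** Let $a$ be a constant horizontal vector with $|a|\le1$. Set $w=u-a$, $w_\tau=u_\tau-a$, and

$$\Psi=\int_0^s\Big[(\mathbb P-\mathbb Q)\big(G_\tau w_\tau^h(0)\big)-\mathbb Q\big(G_\tau(w-w_\tau(0))\big)\Big]d\tau .$$

**Lemma 3.2.** *We have $|\Psi|\lesssim A\,\Theta$, where $\Theta(y)^2=\dfrac{s}{s+|y|^2}\log\Big(1+\dfrac s{|y|^2}\Big)$. In particular $\Theta^2\lesssim1+\varphi_s$ and $\|\Theta\|\lesssim\sqrt s$.*

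*Proof.* With $\hat y=y/|y|$, the matrix $(I-2\nabla^2\Delta^{-1})G_\tau$ acts on horizontal vectors as

$$\Big(G_\tau(y)-\frac{1-e^{-|y|^2/4\tau}}{\pi|y|^2}\Big)(I-2\hat y\otimes\hat y)=O\Big(\frac{|y|^2}{(\tau+|y|^2)^2}\Big).$$

The second term of the integrand is $-K*h$, where $h=(u-u_\tau(0))\cdot\nabla G_\tau$ has zero mean. For $\tau=1$, split the convolution at $|z|=|y|/2$ as above. This gives $|K*h|(y)\lesssim\langle y\rangle^{-2}\|\langle z\rangle^6h\|_4$. By scaling and (3.2), the second term is therefore $O(\beta_\tau/(\tau+|y|^2))$.

Write $\vartheta=s/(s+|y|^2)$ and $\ell=\log(1+s/|y|^2)$, so that $\vartheta\le\ell$. Then

$$\int_0^s\frac{|y|^2\,d\tau}{(\tau+|y|^2)^2}=\vartheta,\qquad\int_0^s\frac{|y|^2\log(s/\tau)}{(\tau+|y|^2)^2}\,d\tau=\ell,\qquad\int_0^s\frac{\tau\,d\tau}{(\tau+|y|^2)^2}\le\vartheta\ell .$$

The claim follows from (3.3), (3.4) and the Cauchy–Schwarz inequality in $\tau$. ∎

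**The localized energy.** Let $s=s(t)=\min\{t,s_0\}$ for some $s_0>0$, and define

$$H(t,x)=\int_0^{s(t)}e_\tau(t,x)\,d\tau,\qquad e_\tau=\tfrac12G_\tau*|w|^2+\tfrac12|w_\tau^h|^2 .$$

**Proposition 3.3.** *Uniformly in $a$ and $s_0$, we have $0\le H\lesssim s\,(|u_s|^2+g)$ and*

$$(\partial_t+a\cdot\nabla)H+\frac12|u-a|^2+\frac1{2\sigma}\varphi_s*|j|^2\le C\big(\varphi_s*|E_a|^2+|u_s|^2+g\big).\tag{3.5}$$

*Proof.* By (3.2) and (3.4), $e_\tau\lesssim A^2(1+\log(s/\tau))$ for $\tau\le s$. Since $A^2\lesssim|u_s|^2+g$, this proves the bound on $H$.

Put $D_a=\partial_t+a\cdot\nabla$ and $F=j\times B-w\cdot\nabla w$. Then $D_aw-\Delta w=\mathbb PF$, and at $x=0$

$$(D_a-\partial_\tau)e_\tau=-\int G_\tau|\nabla u|^2+\int F\cdot\mathbb P\big(G_\tau w+G_\tau w_\tau^h(0)\big).$$

The projected field equals $G_\tau w$ plus the integrand of $\Psi$. Integrating in $\tau$,

$$D_aH+e_0+\int\varphi_s|\nabla u|^2=(1+s')e_s+\int\varphi_s\,w\cdot F+\int F\cdot\Psi .\tag{3.6}$$

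Here $e_0\ge\frac12|w|^2$ and $(1+s')e_s\lesssim A^2$.

Ohm's law reads $w\times B=j/\sigma-E_a+\mathbb Q(u\times B)$. Hence

$$\int\varphi_s\,w\cdot F=-\frac1\sigma\int\varphi_s|j|^2+\int\varphi_s\,j\cdot E_a-\int\varphi_s\,j\cdot\mathbb Q(u\times B)+\frac12\int|w|^2\,w\cdot\nabla\varphi_s .$$

The third term is bounded by Lemma 3.1. In the last one we may subtract from $|w|^2$ its mean on each circle $S_r=\{|y|=r\}$, because $w$ has zero flux through $S_r$. By Poincaré's inequality in $L^{4/3}(S_r)$, that term is at most

$$C\int_0^\infty e^{-r^2/4s}\|\nabla u\|_{L^2(S_r)}\|w\|^2_{L^4(S_r)}\,dr\lesssim\|\nabla u\|\big(\|u\|_4^2+\sqrt s\big)\lesssim g .$$

Finally, $|F|\le|j||B|+|u||\nabla u|+|\nabla u|$, so Lemma 3.2 gives

$$\Big|\int F\cdot\Psi\Big|\lesssim A\Big(\int(1+\varphi_s)(|j|^2+|\nabla u|^2)\Big)^{1/2}+A\|\nabla u\| .$$

Inserting these bounds in (3.6) and using Young's inequality proves (3.5). ∎

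We now use the dissipative variable. Define

$$V(t,x)=|u(t,x)|^2+(\varphi_t*|j(t)|^2)(x).$$

**Proposition 3.4.** *For every $x_0$ and every horizontal unit vector $a$,*

$$\int_0^TV(t,x_0+ta)\,dt\lesssim1 .\tag{3.7}$$

*Proof.* Let $h(z)$ be the value of $\varphi_T$ at distance $|z|$ from the origin. Then $h\in L^1(\mathbb R)$; let $\chi(z)=\int_{-\infty}^zh$. Multiply Poynting's identity

$$\tfrac12\partial_t(|E|^2+|B|^2)+\operatorname{div}(E\times B)=-j\cdot E$$

by $\chi(a\cdot(y-x_0)-t)$ and integrate. By (2.1),

$$\int_0^T\!\!\int h\big(a\cdot(y-x_0)-t\big)|E_a|^2\,dy\,dt\lesssim M^2+\int_0^T\|j\|\|E\|\lesssim1 .$$

The left side dominates $\int_0^T(\varphi_t*|E_a|^2)(x_0+ta)\,dt$. Now integrate (3.5) along the ray, with $s=t$. We have $H(0)=0\le H(T)$, and (3.1) controls the term $|u_s|^2$. ∎

## 4. Green function estimates

### 4.1. The Maxwell group

**Theorem 4.1.** *Let $Z=(Z_1,Z_2)\in L^\infty(0,T;L^2)$ be a pair of divergence-free fields with $\partial_tZ_1-\operatorname{curl}Z_2=h\in L^1(0,T;L^2)$ and $\partial_tZ_2+\operatorname{curl}Z_1=0$. Then, for $t\le T$,*

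$$\sup_{[0,t]}\|Z\|+\Big(\int_0^t\!\!\int V|Z|^2\Big)^{1/2}\lesssim\|Z(0)\|+\int_0^t\|h\| .$$

*Proof.* The Green function of this system is unitary. It has the form $e^{it|D|}\Pi_++e^{-it|D|}\Pi_-$, with bounded Fourier multipliers $\Pi_\pm$. By the Duhamel formula and Minkowski's inequality, it is enough to prove

$$\int_0^T\!\!\int V\,|e^{\pm it|D|}f|^2\lesssim\|f\|^2\tag{4.1}$$

for scalar $f$. Let $f_N$, $N=2,4,\dots$, be the part of $f$ with spectrum in $\{N/2<|\xi|\le N\}$, and let $f_1$ be the part with spectrum in $\{|\xi|\le1\}$. Put $z_N=e^{\pm it|D|}f_N$. We first estimate each $z_N$, separating the spatial scales above and below $N^{-1/2}$.

**Large scales.** We claim that

$$\int_0^T\!\!\int(G_{1/N}*V)|z_N|^2\lesssim\|f_N\|^2.\tag{4.2}$$

Take a nonzero real radial Schwartz function $k$ with spectrum in $\{|\xi|\le1/2\}$. A multiple $\zeta$ of $k^2*G_1$ satisfies $\zeta\ge G_1$, and its spectrum lies in the unit disc. The function $W=N\zeta(\sqrt N\,\cdot)*V$ majorizes $G_{1/N}*V$. It satisfies (3.7), and its spectrum lies in $\{|\xi|\le\sqrt N\}$.

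Split the spectrum of $f_N$ along a grid of squares $S$ of side $\sqrt N$, with corresponding pieces $f_S$ and $z_S$. Each square interacts with a bounded number of others, and $W\ge0$. Hence $\int W|z_N|^2\lesssim\sum_S\int W|z_S|^2$.

On the spectrum of $f_S$ we have $|\xi|=a\cdot\xi+\psi(\xi)$, with a unit vector $a=a_S$ and $|\psi|\le C$. Therefore

$$z_S(t,x)=\sum_{n\ge0}\frac{(\pm it)^n}{n!}\,\big(\psi(D)^nf_S\big)(x\pm ta).$$

For any $b\in L^2$, (3.7) gives $\int_0^T\!\int W|b(x\pm ta)|^2\lesssim\|b\|^2$. Summing first over $n$ and then over $S$ proves (4.2).

**Dispersion.** For $r\le1$ we have the following bound, of Klainerman–Tataru type [12]:

$$\int_0^T\sup_x\int_{|y-x|\le r}|z_N|^2\,dy\,dt\lesssim r\sqrt N\,\|f_N\|^2.\tag{4.3}$$

To see this, localize $e^{\pm it|D|}$ smoothly at frequency $N\ge2$. By stationary phase, its kernel is

$$O\big(N^2(N|t|)^{-1/2}\langle N(|x|-|t|)\rangle^{-2}\big).$$

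A circle meets a disc of radius $r$ in length at most $2\pi r$. So the modulus of the kernel has integral $O(r\sqrt N|t|^{-1/2})$ over any such disc. For $N=1$ the same is true for $|t|\le T$, because the kernel is bounded. By Schur's test, this bounds the operator norm between any two such discs. Since $|t|^{-1/2}$ is integrable on $(-T,T)$, a $TT^*$ argument with an arbitrary measurable center $x(t)$ gives (4.3).

We have $\varphi_{1/N}(y)\lesssim1+\sum_{k\ge0}\mathbf 1_{\{|y|\le2^{-k}N^{-1/2}\}}$. Summing (4.3) over these radii,

$$\int_0^T\big\|\varphi_{1/N}*|z_N|^2\big\|_\infty\,dt\lesssim\|f_N\|^2.\tag{4.4}$$

**Small scales.** Take $a=0$ and $s=\min\{t,1/N\}$ in (3.5). Multiply by $|z_N|^2$ and integrate by parts in time. With $\tilde z_N=N^{-1}|D|z_N$,

$$\big|\partial_t|z_N|^2\big|\le N\big(|z_N|^2+|\tilde z_N|^2\big),\qquad H\lesssim N^{-1}(|u_s|^2+g).$$

Consequently,

$$\iint\big(|u|^2+\varphi_s*|j|^2\big)|z_N|^2\lesssim\iint(|u_s|^2+g)\big(|z_N|^2+|\tilde z_N|^2\big)+\iint|E|^2\,\big(\varphi_{1/N}*|z_N|^2\big).$$

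Note that $|u_s|^2\le\|e^{t\Delta}u(t)\|_\infty^2+G_{1/N}*V$, and that (4.2) applies to $\tilde z_N$ as well. By (3.1), (4.2) and (4.4), the right side is $O(\|f_N\|^2)$. Since $\varphi_t\le\varphi_s+G_{1/N}*\varphi_t$, one more use of (4.2) gives

$$\int_0^T\!\!\int V|z_N|^2\lesssim\|f_N\|^2.\tag{4.5}$$

**Sum over frequencies.** Fix $t$ and let $z=\sum_Nz_N$. Split $u=u_{<N/8}+u_{\ge N/8}$ by a sharp Fourier cutoff. The products $u_{<N/8}z_N$ are almost orthogonal, while

$$\sum_N\|u_{\ge N/8}\,z_N\|\lesssim\sum_NN\|u_{\ge N/8}\|\,\|f_N\|\lesssim\|u\|_{H^1}\|f\| .$$

Therefore $\|uz\|^2\lesssim\sum_N\|uz_N\|^2+g\|f\|^2$.

The Fourier transform of $\varphi_t*|j|^2$ is $O(\|j\|^2|\xi|^{-2})$. Hence, for $N\le N'/8$,

$$\Big|\int(\varphi_t*|j|^2)\,z_N\overline{z_{N'}}\Big|\lesssim\|j\|^2\,\frac N{N'}\,\|f_N\|\|f_{N'}\| .$$

Pairs of comparable frequencies are bounded by the Cauchy–Schwarz inequality. We conclude that

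$$\int V|z|^2\lesssim\sum_N\int V|z_N|^2+g\|f\|^2,$$

and (4.1) follows from (4.5). ∎

### 4.2. The linearized two-fluid system

When $c$ is unbounded, the initial layer may contain fast plasma oscillations. We describe it by the full linear system

$$\varepsilon^2(\partial_t-\Delta)j^\sharp+j^\sharp/\sigma=cE^\sharp,\qquad\partial_tE^\sharp=c(\operatorname{curl}B^\sharp-j^\sharp),\qquad\partial_tB^\sharp=-c\operatorname{curl}E^\sharp,\tag{4.6}$$

with datum $(\varepsilon j^\sharp,E^\sharp,B^\sharp)(0)=(m,e,0)$. If $\varepsilon=0$, we take $m=0$.

**Lemma 4.2.** *Let $m,e$ be divergence free, with spectrum in $\{|\xi|\le\lambda\}$ and $\|(m,e)\|\le M$. Let $\kappa=\varepsilon+1/c\le\min\{1,T\}$. With constants that may depend on $\lambda$, but not on $\varepsilon$ or $c$,*

$$\|j^\sharp\|_{2,2}\lesssim1,\quad\|j^\sharp\|_{1,2}\lesssim\kappa^{1/2},\quad\|B^\sharp\|_{\infty,2}\lesssim\kappa,\quad\|(\varepsilon j^\sharp,E^\sharp)(t)\|\lesssim e^{-t/(C\kappa^2)}+\kappa .$$

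*Proof.* We work at a fixed frequency $\xi$ and drop hats and superscripts. Set $d=|(m,e)|$ and $\gamma=\sigma^{-1}+\varepsilon^2|\xi|^2$. The energy identity gives $|(\varepsilon j,E,B)|\le d$ and the first bound.

The conservative variable is

$$P=B+\varepsilon^2\operatorname{curl}j-\frac\gamma c\operatorname{curl}E .$$

It satisfies $\partial_tP=-\gamma|\xi|^2B$, $|P-B|\lesssim\kappa d$ and $|P(0)|\lesssim\kappa d$. Hence $|P|+|B|\lesssim\kappa d$.

The dissipative variable $k=j-\operatorname{curl}B$ solves

$$\varepsilon^2\partial_tk+\gamma k=c\rho E+f,\qquad\partial_tE=-ck,$$

where $\rho=1+\varepsilon^2|\xi|^2$ and $f=-\gamma\operatorname{curl}B=O(\kappa d)$. Let $\mu=\theta\min\{\varepsilon^2c,1/c\}\le\theta\varepsilon$, with $\theta>0$ small. Then

$$\mathcal L=\varepsilon^2|k|^2+\rho|E|^2-2\mu\operatorname{Re}(k\cdot\overline E)\simeq\varepsilon^2|k|^2+|E|^2 .$$

For $\varepsilon>0$ put $\nu=\mu c/\varepsilon^2$, so that $\theta\kappa^{-2}\le\nu\le\theta c^2$. We compute

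$$\partial_t\mathcal L=-2(\gamma-\mu c)|k|^2+2\operatorname{Re}(f\cdot\overline k)-2\nu\rho|E|^2-\frac{2\nu}c\operatorname{Re}\big((f-\gamma k)\cdot\overline E\big).$$

The last term is at most $\nu|E|^2+\theta|f-\gamma k|^2$, and $\mu c\le\theta$. Thus

$$\partial_t\mathcal L+C^{-1}\big(|k|^2+\kappa^{-2}\mathcal L\big)\le C\kappa^2d^2 .$$

For $\varepsilon=0$ the same inequality follows directly from $\gamma k=cE+f$.

This gives the last bound of the lemma. It also gives $\|j^\sharp\|_{L^2(\kappa,T;L^2)}\lesssim\kappa$. Combined with the first bound on $(0,\kappa)$, this proves the second one. ∎

## 5. Stability estimates and convergence

Let $c=1$. Let $(\bar u,\bar E,\bar B)$ be a smooth solution of (1.3) on $[0,T]$, with current $J$. Let $U$ be an energy solution of (1.2) with $0\le\varepsilon\le1$. Both data have norm at most $M$.

If $\varepsilon>0$, set $j^\flat=\varepsilon^{-1}e^{-t/(\sigma\varepsilon^2)}m$, with $m$ smooth and divergence free and $\|m\|\le M$. If $\varepsilon=0$, set $j^\flat=0$. In Lemma 2.1 we take $\bar j=J+j^\flat$. The residuals are

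$$r_1=\varepsilon^2\operatorname{div}(\bar j\otimes\bar j)-j^\flat\times\bar B,\qquad r_2=\varepsilon^2\big(\partial_tJ+\operatorname{div}(\bar u\otimes\bar j+\bar j\otimes\bar u)-\Delta\bar j\big),\qquad r_3=j^\flat .$$

We measure them by

$$
\begin{aligned}
\mathcal R={}&\|j^\flat\|_{1,2}+\|j^\flat\times\bar B\|_{1,2}+\varepsilon^2\|\bar j\|_{4,4}^2+\varepsilon\|\nabla\bar j\|_{2,2}\\
&+\varepsilon\big\||\bar u||\bar j|\big\|_{2,2}+\varepsilon^{3/2}\|\partial_tJ\|_{L^2(0,T;L^2+L^{4/3})} .
\end{aligned}
$$

The error is measured by

$$X(t)^2=\sup_{[0,t]}\|\delta U\|^2+\int_0^t\mathcal D[\delta U].\tag{5.1}$$

**Proposition 5.1.** *If $\mathcal R+\|j^\flat\|_{4/3,4}\le C_0$, then*

$$X(T)\le C(M,T,\sigma,C_0)\big(\|\delta U(0)\|+\mathcal R\big).$$

*Proof.* Put $X_0=\|\delta U(0)\|+\mathcal R$ and $Y(t)=X_0+\int_0^t\|\delta j\|$. All space-time norms below are taken on $(0,t)$.

The pair $(\delta E,\delta B)$ solves the Maxwell equations with source $-\delta j-j^\flat$. Theorem 4.1, with the weight $V$ of the smooth solution, gives

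$$\|\delta B\|_{\infty,2}+\big\||\bar u|\,\delta B\big\|_{2,2}+\big\|(\varphi_t*|J|^2)^{1/2}\delta B\big\|_{2,2}\lesssim Y(t).\tag{5.2}$$

We estimate the terms of (2.2). Ladyzhenskaya's inequality gives $\|\delta u\|_{4,4}\lesssim X$ and $\varepsilon^{1/2}\|\delta j\|_{2,4}\lesssim X$. Hence the residuals contribute $O(\mathcal RX)$. By (5.2), the terms $(\delta j,\bar u\times\delta B)$ and $(\delta u,j^\flat\times\delta B)$ contribute $O(XY)$.

It remains to treat $(\delta u,h)$, with $h=J\times\delta B$. Since $I-e^{t\Delta}=-\Delta\varphi_t*$,

$$(\delta u,h)=(e^{t\Delta}\delta u,h)+(\nabla\delta u,\nabla\varphi_t*h).$$

Using $|\xi|^2\hat\varphi_t\le1$, and then the symmetry and positivity of $\varphi_t$, we find

$$\|\nabla\varphi_t*h\|^2\le(h,\varphi_t*h)\le\int(\varphi_t*|J|^2)|\delta B|^2 .$$

So the second term contributes $O(XY)$. For the first one, note that

$$\partial_t\delta u-\Delta\delta u=\mathbb P\Big(\delta j\times B+\bar j\times\delta B-\frac12\sum_\pm\big(\delta v^\pm\cdot\nabla\bar v^\pm+v^\pm\cdot\nabla\delta v^\pm\big)-r_1\Big).$$

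Apart from $r_1$, the terms in parentheses are $O(X)$ in $L^2_tL^1_x$. Lemma 2.2 gives $\|e^{t\Delta}\delta u\|_{2,\infty}\lesssim X+\mathcal R$. Also $\|h\|_{2,1}\le\|J\|_{2,2}\|\delta B\|_{\infty,2}\lesssim Y$.

Altogether,

$$X(t)^2\lesssim Y(t)^2+X(t)Y(t)+\int_0^t\big(\|\nabla\bar u\|^2+\varepsilon^2\|\nabla\bar j\|^2\big)X^2 .$$

Young's and Gronwall's inequalities give $X(t)\lesssim Y(t)$. On the other hand, for any $t_0>0$,

$$Y(t)\le X_0+(\sigma T)^{1/2}X((t-t_0)_+)+(\sigma t_0)^{1/2}X(t).$$

Choose $t_0$ small enough to absorb the last term. Then $X(t)\lesssim X_0+X((t-t_0)_+)$, and finitely many iterations conclude the proof. ∎

**The limit system.**

*Proof of Theorem 1.1.* For smooth data, a contraction argument in $H^n$, $n\ge2$, gives a local smooth solution $\bar U$. Apply Proposition 5.1 with $\varepsilon=0$, so that $\mathcal R=0$, to $\bar U$ and its spatial translates. Passing to the limit in the difference quotients, we get on the interval of existence

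$$\|\nabla\bar U\|_{\infty,2}+\|\nabla^2\bar u\|_{2,2}+\|\nabla J\|_{2,2}\lesssim\|\nabla\bar U(0)\| .\tag{5.3}$$

In particular $\|\bar B\|_{\infty,4}$, $\|\bar u\|_{2,\infty}$ and $\|J\|_{2,4}$ stay bounded. The Leibniz inequalities give, with constants now depending on these bounds,

$$
\begin{aligned}
\|J\|_{H^n}&\lesssim(1+\|\bar u\|_\infty)\|\bar U\|_{H^n}+\|\bar u\|_{H^n}^{1/2}\|\nabla\bar u\|_{H^n}^{1/2},\\
\|J\times\bar B\|_{H^{n-1}}&\lesssim\|J\|_{H^n}+\|J\|_4\|\bar B\|_{H^n}.
\end{aligned}
$$

The $H^n$ energy estimate then yields

$$\frac d{dt}\|\bar U\|_{H^n}^2\lesssim\big(1+\|\bar u\|_\infty^2+\|J\|_4^2\big)\|\bar U\|_{H^n}^2 .$$

So smooth solutions are global.

Now approximate an $L^2$ datum by Fourier truncation. By Proposition 5.1, the corresponding smooth solutions form a Cauchy sequence for the norm (5.1). The products $j\times B$ and $u\times B$ converge in $L^2_tL^1_x$. Hence the limit solves (1.3), is continuous in $L^2$, and satisfies the energy equality. Applying Proposition 5.1 to an arbitrary energy solution and to the same sequence proves uniqueness. The Lipschitz bound passes to the limit. ∎

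**Convergence in the relaxation limit.**

*Proof of Theorem 1.2.* Let $(\bar u_0,m,\bar E_0,\bar B_0)$ be the part of $U_0$ with spectrum in $\{|\xi|\le1/\varepsilon\}$. It lies within $\eta(\varepsilon)$ of $U_0$ in $L^2$. Let $(\bar u,\bar E,\bar B)$ be the corresponding smooth solution of (1.3), and set

$$\Lambda=1+\|\nabla(\bar u_0,m,\bar E_0,\bar B_0)\|,\qquad\text{so that}\quad\varepsilon\Lambda\le\eta(\varepsilon)\lesssim1 .$$

From (5.3), the energy bound and Ladyzhenskaya's inequality,

$$\|(\bar u,\bar B)\|_{\infty,4}+\|(\nabla\bar u,J)\|_{2,4}+\|m\|_4\lesssim\Lambda^{1/2},\qquad\|J\|_{\infty,2}+\|J\|_{4,4}\lesssim\Lambda .$$

The equations then give $\|\partial_t(\bar u,\bar E,\bar B)\|_{2,2}\lesssim\Lambda$. It follows that

$$\partial_tJ=\sigma\,\mathbb P\big(\partial_t\bar E+\partial_t\bar u\times\bar B+\bar u\times\partial_t\bar B\big)=O(\Lambda^{3/2})\quad\text{in }L^2(0,T;L^2+L^{4/3}).$$

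For the layer, $\|j^\flat\|_{p,q}\lesssim\varepsilon^{2/p-1}\|m\|_q$ and $\|\nabla j^\flat\|_{2,2}\lesssim\Lambda$. Therefore

$$\mathcal R\lesssim\varepsilon\Lambda+(\varepsilon\Lambda)^{3/2}+(\varepsilon\Lambda)^2\lesssim\eta(\varepsilon),\qquad\|j^\flat\|_{4/3,4}\lesssim(\varepsilon\Lambda)^{1/2}\lesssim1 .$$

Moreover $\|\delta U(0)\|\le\eta(\varepsilon)+\varepsilon\|J(0)\|\lesssim\eta(\varepsilon)$. Proposition 5.1 now gives $X(T)\lesssim\eta(\varepsilon)$.

By Theorem 1.1, the smooth solution is within $C\eta(\varepsilon)$ of $U^{0,1}$. Replacing $m$ by $m_0$ in the layer, and dropping $\varepsilon J$ from the second component, also costs $C\eta(\varepsilon)$. This proves (1.6). The convergence for $L^2$ data follows by dominated convergence, and $\eta(\varepsilon)\le\varepsilon+\varepsilon^\alpha\|U_0\|_{H^\alpha}$.

To prove optimality, take $u_0=m_0=B_0=0$ and $E_0=(0,0,e_0)$. Here $e_0$ is real and radial, with spectrum in $\{R/\varepsilon\le|\xi|\le2R/\varepsilon\}$ and $R\ge1/T$. For the linearized systems, $j$ stays vertical and radial and $B$ stays azimuthal. So $j\cdot\nabla j=0$ and $j\times B$ is a gradient. The linear solutions, with $u\equiv0$, therefore solve the nonlinear systems.

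For (1.2), the energy inequality gives $\|j\|_{2,2}\le R^{-1}\varepsilon\|\nabla j\|_{2,2}\le R^{-1}\|E_0\|$. By the Duhamel formula,

$$\|(E,B)(T)\|\ge(1-R^{-1}\sqrt T)\|E_0\| .$$

For (1.3) we have $j=\sigma E$. Comparison with the free wave gives

$$(1+\sigma T)\|E\|_{2,2}\ge\|\cos(t|D|)E_0\|_{2,2}\ge\tfrac12\sqrt T\,\|E_0\| .$$

By the energy equality, $\|(E,B)(T)\|^2\le(1-\theta)\|E_0\|^2$, where $\theta=\sigma T/(2(1+\sigma T)^2)$.

Fix $R$ large, independently of $\varepsilon$. Then the two solutions differ at time $T$ by at least $\frac\theta4\|E_0\|$, which is comparable to $\varepsilon^\alpha\|E_0\|_{H^\alpha}$. ∎

**Uniformity in the speed of light and in time.** We use the classical two-dimensional theory of (1.4) [7, 15], which applies equally to fields with three components. Each $L^2$ datum generates a unique global energy solution. This solution is smooth for smooth data, and it depends continuously on the datum in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$.

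We record two consequences of the energy bound for (1.4). First, the nonlinear terms are bounded in $L^{4/3}(\mathbb R^+\times\mathbb R^2)$, and $\|e^{t\Delta}\mathbb P\|_{L^{4/3}\to L^\infty}\lesssim t^{-3/4}$. So (2.3) and the Hardy–Littlewood–Sobolev inequality give

$$\|u\|_{L^2(\mathbb R^+;L^\infty)}\le C(M,\sigma).\tag{5.4}$$

Second, the Duhamel formula started at time $T$ gives

$$\limsup_{t\to\infty}\|(u,B)(t)\|\le C\|(u,B)\|^2_{L^4((T,\infty)\times\mathbb R^2)} .$$

Letting $T\to\infty$, we see that $\|(u,B)(t)\|\to0$.

*Proof of Theorem 1.3.* Let $(\varepsilon_n,c_n)\to(0,\infty)$ and $U_n=U^{\varepsilon_n,c_n}$. We may assume that either all $\varepsilon_n$ are positive, or all vanish and $m_0=0$.

Fix $T$ and $\eta>0$. Let $(\bar u_0,m,e,b_0)$ be a Fourier truncation of $U_0$ at distance at most $\eta$ from it. Let $(\bar u,b)$ solve (1.4) with datum $(\bar u_0,b_0)$, and set $J=\operatorname{curl}b$. With the solution of (4.6), we apply Lemma 2.1 to $\bar u$ and

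$$\bar j=J+j^\sharp,\qquad\bar E=c_n^{-1}\big(J/\sigma-\mathbb P(\bar u\times b)\big)+E^\sharp,\qquad\bar B=b+B^\sharp .$$

Faraday's law holds exactly, and the residuals are

$$
\begin{aligned}
r_1&=\varepsilon_n^2\operatorname{div}(\bar j\otimes\bar j)-j^\sharp\times\bar B-J\times B^\sharp,\\
r_2&=\varepsilon_n^2\big(\partial_tJ-\Delta J+\bar u\cdot\nabla\bar j+\bar j\cdot\nabla\bar u\big)-\bar u\times B^\sharp,\\
r_3&=c_n^{-1}\partial_t\big(J/\sigma-\mathbb P(\bar u\times b)\big).
\end{aligned}
$$

The layer has a fixed bounded spectrum. By Lemma 4.2 and Bernstein's inequality, $r_1,r_3\to0$ in $L^1_tL^2_x$ and $r_2\to0$ in $L^2_tL^2_x$. For the same reason $\|j^\sharp\|_{1,\infty}+\varepsilon_n\|\nabla\bar j\|_{2,2}\to0$.

Define $X_n$ by (5.1); it is bounded uniformly in $n$. Inequality (2.2) gives

$$X_n(t)^2\le C\eta^2+o(1)+C\int_0^t\big(\|\nabla\bar u\|^2+\|\bar u\|_\infty^2\big)X_n^2+C\sup_{t'\le t}\Big|\int_0^{t'}(\delta u_n,J\times\delta B_n)\Big|,\tag{5.5}$$

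where $C$ depends only on $\sigma$.

The derivatives $\partial_tu_n$ are bounded in $L^2_tH^{-2}_x$. By the Aubin–Lions lemma, along a subsequence,

- $\delta u_n\to w$ in $L^2_tL^2_{\rm loc}$;
- $\delta B_n\rightharpoonup\beta$ weakly-$*$ in $L^\infty_tL^2_x$;
- $\delta j_n\rightharpoonup k$ in $L^2_tL^2_x$.

Dividing Ampère's law by $c_n$ and passing to the limit shows that $\operatorname{curl}\beta=k$. Hence $\|\nabla\beta\|=\|k\|$.

Since $J$ is bounded and vanishes at spatial infinity, the last integral in (5.5) converges to $\int_0^{t'}(w,J\times\beta)$, uniformly in $t'$. For any $\theta>0$, Ladyzhenskaya's inequality gives

$$|(w,J\times\beta)|\le\theta\big(\|\nabla w\|^2+\|k\|^2\big)+C_\theta\|J\|^2\|(w,\beta)\|^2 .$$

Let $x(t)=\limsup_nX_n(t)^2$. By weak lower semicontinuity, $\int_0^t(\|\nabla w\|^2+\|k\|^2)\le Cx(t)$, and $\|(w,\beta)(t)\|^2\le Cx(t)$ for almost every $t$. Taking $\theta$ small, we obtain

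$$x(t)\le C\eta^2+C\int_0^t\big(\|\nabla\bar u\|^2+\|\bar u\|_\infty^2+\|J\|^2\big)\,x .$$

By (5.4) and Gronwall's inequality, $x(T)\le C(M,\sigma)\eta^2$. Every subsequence has a further subsequence with this property, so the bound holds for the whole sequence.

Now let $\eta\to0$, using Lemma 4.2 and the continuous dependence for (1.4). This proves the convergence on $[0,T]$, and also that $\|U_n(T)\|\to\|(u^\infty,B^\infty)(T)\|$. The latter quantity is arbitrarily small for large $T$. By the energy equality, it controls both the solutions and their dissipation on $[T,\infty)$. The first assertion follows.

For the second assertion, take $\varepsilon_n\to0$ and arbitrary $c_n\ge1$. Along a subsequence on which $c_n$ is bounded, the difference tends to zero by Theorem 1.2. Along a subsequence on which $c_n\to\infty$, both solutions tend to $(u^\infty,B^\infty)$ by the first assertion. ∎
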